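# Standing waves of every mass for the Schrödinger–Poisson–Slater equation, and the critical exponent 14/5

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $2<p<3$, the existence theory for the repulsive Schrödinger–Poisson–Slater equation with prescribed mass has required the mass to be small. We prove that there are infinitely many solutions of every mass. If $p<14/5$, which includes Slater's exponent $8/3$, every mass admits a positive radial energy minimizer and infinitely many real radial solutions. The exponent is sharp: for $14/5\le p<3$, radial solutions have uniformly bounded mass. It follows that Ruiz's zero-frequency minimizer is square integrable exactly when $p\ge 14/5$. We also obtain stationary Thomas–Fermi–Dirac–von Weizsäcker and Kohn–Sham $X\alpha$ atoms with any number of electrons.

## 1. Introduction

Let $2<p<3$, $Z\ge0$ and $\kappa\ge0$. Given a mass $M>0$, we seek $\omega\in\mathbb R$ and $u\in H^1(\mathbb R^3)$ with $\int|u|^2=M$ and

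$$-\Delta u+\omega u+\Big(\phi_u-\frac Z{|x|}\Big)u=g(u),\tag{1}$$

where $\phi_u=|u|^2*|x|^{-1}$ and $g(u)=|u|^{p-2}u-\kappa|u|^{4/3}u$. These *normalized solutions* are the critical points on $S_M=\{\int|u|^2=M\}$ of

$$E(u)=\frac12\int|\nabla u|^2-\frac Z2\int\frac{|u|^2}{|x|}+\frac14D(|u|^2,|u|^2)-\int G(u).$$

Here $D(f,h)=\iint\frac{f(x)h(y)}{|x-y|}$ and $G(u)=\frac1p|u|^p-\frac{3\kappa}{10}|u|^{10/3}$.

The case $Z=\kappa=0$ is the Schrödinger–Poisson–Slater (SPS) equation. The case $p=8/3$, $\kappa>0$ is the Thomas–Fermi–Dirac–von Weizsäcker (TFDW) atom. Since $p\neq3$, other positive coupling constants can be removed by scaling.

### Previous results

**SPS with prescribed mass.** Minimizers on $S_M$ exist for small $M$, by Sánchez–Soler [23] for $p=8/3$ and Bellazzini–Siciliano [3] for $2<p<3$. The survey [4] lists large $M$ as open. The November 2026 summary in [10] still records only small-mass results in this range.

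For $p=8/3$, Bellazzini and Ghimenti [2, Theorem 0.2] proved an alternative: either radial minimizers exist for every mass, or there is a radial $L^2$ solution with $\omega=0$. They did not decide whether the first holds. For $p<18/7$, solutions concentrating on spheres were constructed perturbatively in [6, 21], without prescribing the mass.

**Zero frequency.** For $Z=\kappa=0$ and $18/7<p<3$, Ruiz [22, Theorem 1.3] proved that $E$ attains its minimum on

$$\mathcal C=\{u\in \mathcal D^{1,2}(\mathbb R^3)\text{ radial}:D(u^2,u^2)<\infty\}.$$

He expected that the minimizer is not in $L^2$. This question is recorded as open for $p=8/3$ in [2].

**Atoms.** TFDW minimizers exist for $M\le Z$ (Lions [14]) and for $M\le Z+\varepsilon$ (Le Bris [11]). Global minimizers do not exist for $M>Z+C$ (Lu–Otto [16] for $Z=0$, Frank–Nam–Van Den Bosch [8] in general; see [5] for molecules). Anantharaman and Cancès [1] proved existence in the extended Kohn–Sham model for neutral and positively charged systems.

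### New results

Radial functions are taken real-valued, and $H^1_r$ denotes the radial subspace of $H^1(\mathbb R^3)$.

**Theorem A.** *Let $2<p<14/5$ and $Z,\kappa\ge0$. For every $M>0$:*

1. *The infimum $e(M)$ of $E$ on $S_M\cap H^1_r$ is attained by a positive solution of (1). All minimizing sequences are precompact in $H^1$, and $e$ is strictly decreasing.*
2. *There are infinitely many radial solutions $u_k\in S_M$, with $E(u_k)<0$ and $E(u_k)\to0$.*

*All these solutions have $\omega\ge0$.*

**Theorem B.** *Let $14/5\le p<3$, $Z,\kappa\ge0$, and $\beta=\frac{p-2}{10-3p}<1$. The mass of any radial $H^1$ solution of (1), with any $\omega\in\mathbb R$, satisfies*

$$M\le 2Z+C_pM^{\beta}.$$

*If $Z=\kappa=\omega=0$, every weak solution in $\mathcal C$ lies in $L^2$ and satisfies the same bound.*

**Corollary C.** *For $18/7<p<3$, a minimizer in Ruiz's theorem belongs to $L^2(\mathbb R^3)$ if and only if $p\ge14/5$.*

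Thus Ruiz's expectation is correct for $p=8/3$, but not in the whole range. In particular, the decay lemma quoted in [4, §2] cannot apply at zero frequency when $18/7<p<14/5$.

Theorem B shows that radial symmetry must be abandoned to reach all $p<3$. We use cylindrical coordinates $(s,\theta,z)$.

**Theorem D.** *Let $2<p<3$, $Z,\kappa\ge0$ and $M>0$. For every sufficiently large integer $\ell$, equation (1) has a solution $u=e^{i\ell\theta}f(s,z)\in S_M$ with $\omega>0$ and $E(u)<0$.*

This range is optimal among mass-subcritical exponents: for $3\le p\le10/3$, the SPS equation has no solutions of small mass (Jeanjean–Luo [9]). The Kohn–Sham result is Theorem E in Section 7.

We make no claim about minimizers without symmetry. We do not exclude $\omega=0$ in Theorem A, and for $p\ge14/5$ our large-mass solutions are complex-valued.

### Method

The starting point is an idea of Liu and Perera [15], who build on Mercuri–Perera [17]. When the attractive term dominates along a scaling, one can transport finite-dimensional spheres along that scaling. This gives symmetric sets of negative energy and arbitrarily large index, to which topological critical point theory applies.

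Their scaling $t^2u(tx)$ changes the mass. We replace it by two mass-preserving scalings, onto thin shells and onto thin tori.

The main further difficulty is that mass can escape when $\omega\to0$. Following Lions [14], we use Morse index information to recover compactness. His argument relies on an attractive Coulomb tail, whereas ours is repulsive when $M>Z$. Proposition 4 supplies the required estimate.

## 2. The shell scaling and radial minimizers

We use the following standard facts. By the Gagliardo–Nirenberg and Hardy inequalities,

$$E(u)\ge\tfrac14\|\nabla u\|_2^2-C(M)\qquad\text{if }\|u\|_2^2\le M.\tag{2}$$

For $u\in H^1_r$, Strauss' inequality reads

$$r^2u(r)^2\le C\|u\|_{L^2(|x|>r)}\|\nabla u\|_{L^2(|x|>r)}.\tag{3}$$

The embedding $H^1_r\subset L^q$ is compact for $2<q<6$. Hence every term of $E$ except the kinetic one is weakly sequentially continuous on $H^1_r$. Also $E\in C^2(H^1_r)$.

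By Newton's theorem, $|x-y|^{-1}$ may be replaced by $1/\max(|x|,|y|)$ for radial densities. In particular, $W=\phi_u-Z/r$ satisfies

$$r|W(r)|+r^2|W'(r)|\le 2(\|u\|_2^2+Z).\tag{4}$$

Put

$$\gamma=\frac{2(p-2)}{6-p},\qquad\text{so that}\qquad \gamma<\frac12\iff p<\frac{14}5.$$

When $p<14/5$, fix $\alpha\in(\gamma,\frac12)$ and set $\sigma=(p-2)(1+\alpha/2)$. Then

$$\sigma<2\alpha<1.\tag{5}$$

For real $f\in C_c^\infty(0,1)$ and $R\ge1$, define the *shell scaling*

$$f_R(x)=\frac{R^{-\alpha/2}}{\sqrt{4\pi}\,|x|}\,f\Big(\frac{|x|-R}{R^\alpha}\Big).$$

It is linear in $f$, and $f_R$ is supported in $R<|x|<2R$. Direct computation gives

$$\|f_R\|_2=\|f\|_2,\qquad \|\nabla f_R\|_2^2=R^{-2\alpha}\|f'\|_2^2,\qquad \int|f_R|^q\asymp R^{-(q-2)(1+\alpha/2)}\|f\|_q^q.\tag{6}$$

**Lemma 1.** *Let $p<14/5$ and $m>0$, and let $V\subset C_c^\infty(0,1)$ be a finite-dimensional subspace. There is $c>0$ such that, for large $R$, we have $E(f_R)\le-cR^{-\sigma}$ for all $f\in V$ with $\|f\|_2^2=m$.*

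*Proof.* By (6) and Newton's theorem, $E(f_R)\le CR^{-2\alpha}+CR^{-1}-2cR^{-\sigma}$, uniformly on this compact sphere. Now use (5). ∎

**Lemma 2.** *Let $p<14/5$, $u\in H^1_r$ and $m>0$. There is $\tilde u\in H^1_r$ with $\|\tilde u\|_2^2=\|u\|_2^2+m$ and $E(\tilde u)<E(u)$.*

*Proof.* Take $\tilde u=(u^2+f_R^2)^{1/2}$ with $\|f\|_2^2=m$. Then

$$|\nabla\tilde u|^2\le|\nabla u|^2+|\nabla f_R|^2,\qquad \tilde u^p\ge|u|^p+|f_R|^p,\qquad D(u^2,f_R^2)\le C/R.$$

By (3) and the definition of $f_R$,

$$\tilde u^{10/3}-|u|^{10/3}\le\tfrac53\tilde u^{4/3}f_R^2\le CR^{-4/3}f_R^2.$$

Hence $E(\tilde u)\le E(u)+E(f_R)+C/R$. By Lemma 1 this is less than $E(u)$ for large $R$. ∎

**Proof of Theorem A(1).** By (2) and weak lower semicontinuity, $E$ attains its minimum on $\{u\in H^1_r:\|u\|_2^2\le M\}$. By Lemma 2 every minimizer has mass $M$. So the minimum is $e(M)$, and $e$ is strictly decreasing.

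A weak limit of a minimizing sequence is a minimizer. Thus both the masses and the kinetic energies converge to those of the limit, and the convergence is strong. Finally, $|u|$ is a minimizer whenever $u$ is. It solves (1) and is positive by Harnack's inequality. ∎

The next lemma gives the sign of $\omega$, for all $2<p<3$.

**Lemma 3.** *A nonzero solution $u\in H^1_r$ of (1) has $\omega\ge0$.*

*Proof.* Suppose $\omega<0$. Put $v=ru\in H^1(0,\infty)$ and

$$F=\tfrac12v'^2-\tfrac12(\omega+W)v^2+r^2G(u).$$

The equation gives $F'=-\frac12W'v^2+r(2G(u)-g(u)u)$. By (3) and (4), for large $r$ we have $F\asymp v^2+v'^2$ and $|F'|\le Cr^{1-p}F$. By ODE uniqueness, $F>0$ there. Since $r^{1-p}$ is integrable at infinity, $F$ has a positive limit. This contradicts $v\in H^1$. ∎

## 3. Bounded Morse index prevents loss of mass

Let $u\in H^1_{0,r}(B_L)$ solve (1) in the ball $B_L$, and extend $u$ by zero. Its *index* is the largest dimension of a subspace of $H^1_{0,r}(B_L)$ on which

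$$Q(\zeta)=Q_0(\zeta)+2D(u\zeta,u\zeta),\qquad Q_0(\zeta)=\int|\nabla\zeta|^2+(\omega+W-g'(u))\zeta^2,$$

is negative definite.

**Proposition 4.** *Let $2<p<14/5$. Suppose $\|u\|_{H^1}+|\omega|\le\Lambda$ and $u$ has index at most $k$. Then*

$$\int_{|x|>R}u^2\le CR^{-\delta}\qquad(R\ge1),$$

*where $C,\delta>0$ depend only on $p,Z,\kappa,\Lambda,k$, and not on $L$.*

*Proof.* Constants, and the meaning of "large $R$", depend only on the listed quantities. For an interval $I$, write $\mu(I)=\int_{|x|\in I}u^2$. Let $tI$ be the concentric interval of length $t|I|$.

Testing (1) with $\eta^2u$, for a compactly supported radial Lipschitz function $\eta$, gives

$$\int|\nabla(\eta u)|^2+(\omega+W)\eta^2u^2=\int|\nabla\eta|^2u^2+\int\eta^2g(u)u.\tag{7}$$

By (3), for $|x|\ge R/4$ and large $R$,

$$g'(u)u^2-g(u)u=(p-2)|u|^p-\tfrac43\kappa|u|^{10/3}\ge\tfrac{p-2}2|u|^p.$$

Call an interval $I\subset[R/4,4R]$ *stable* if

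$$\frac{p-2}2\int\eta^2|u|^p\le\int|\nabla\eta|^2u^2+2(k+1)D(\eta u^2,\eta u^2)\tag{8}$$

for all radial Lipschitz $\eta$ vanishing for $|x|\notin I$. Subintervals of stable intervals are stable.

*There are at most $k$ unstable intervals with disjoint interiors.* Otherwise (7) gives functions $\zeta_i=\eta_iu$, $0\le i\le k$, with essentially disjoint supports and

$$Q_0(\zeta_i)+2(k+1)D(u\zeta_i,u\zeta_i)<0.$$

The form $Q_0$ is local and $D$ is positive semidefinite. So by Cauchy–Schwarz, for $t\ne0$,

$$Q\Big(\sum t_i\zeta_i\Big)\le\sum t_i^2\big[Q_0(\zeta_i)+2(k+1)D(u\zeta_i,u\zeta_i)\big]<0.$$

This contradicts the index bound.

**Step 1: stable intervals carry little mass.** We claim that there is $A$ such that, for large $R$,

$$3I\text{ stable},\quad |I|=d\qquad\Longrightarrow\qquad\mu(I)\le AR^2d^{-2/\gamma}.\tag{9}$$

Choose $0\le\psi\le1$ with $\psi=1$ on $I$, $\psi=0$ outside $2I$, and $|\psi'|\le2/d$. Set $\eta=\psi^{p/(p-2)}$ and $P=\int\eta^2|u|^p$. The shell over $2I$ has volume at most $CR^2d$. Hölder's inequality and Newton's theorem give

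$$\int|\nabla\eta|^2u^2\le Cd^{-2}P^{2/p}(R^2d)^{1-2/p}$$

and

$$D(\eta u^2,\eta u^2)\le\frac4R\Big(\int\eta u^2\Big)^2\le\frac{4P}R\int_{|x|\in2I}|u|^{4-p}\le C\Theta P,$$

where

$$\Theta=R^{-1}\mu(2I)^{(4-p)/2}(R^2d)^{(p-2)/2}.$$

There is therefore $\theta_0>0$ such that, if $\Theta\le\theta_0$, the last term of (8) can be absorbed. This gives $P\le CR^2d^{1-2p/(p-2)}$. By Hölder's inequality,

$$\mu(I)\le AR^2d^{1-4/(p-2)}=AR^2d^{-2/\gamma}.$$

This fixes $A$. It remains to check that $\Theta\le\theta_0$.

If $d\le R^{1/2}$, then $\mu(2I)\le\Lambda^2$ gives $\Theta\le CR^{(5p-14)/4}$, which is at most $\theta_0$ for large $R$.

For $2^{n-1}R^{1/2}<d\le2^nR^{1/2}$ we use induction on $n\ge1$. Divide $2I$ into four intervals of length $d/2$. Their triples lie in $3I$, so by induction $\mu(2I)\le4AR^2(d/2)^{-2/\gamma}$. Hence

$$\Theta\le C_AR\,d^{-\frac{10-3p}{p-2}}\le C_AR^{\frac{5p-14}{2(p-2)}}.$$

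This is at most $\theta_0$ for large $R$, independently of $n$. So (9) holds.

**Step 2: a pointwise bound.** We may assume $R<L$. Divide $[R/2,R]$ into $k+1$ equal intervals. One of them is stable; call it $3J$. By (9),

$$\mu(J)\le CR^{2-2/\gamma}\le CR^{-2}.$$

Using (7) with a cutoff supported in $J$, we also get $\int_{|x|\in\frac12J}|\nabla u|^2\le CR^{-2}$. So some $r_0\in[R/2,R]$ satisfies

$$u(r_0)^2+u'(r_0)^2\le CR^{-5}.$$

The function $\mathcal H=\frac12u'^2-\frac12(\omega+W)u^2+G(u)$ satisfies

$$\mathcal H'=-\frac2ru'^2-\frac12W'u^2,\qquad \mathcal H(L)=\frac12u'(L)^2\ge0.$$

By (4),

$$\int_{r_0}^L\frac2ru'^2\,dr\le \mathcal H(r_0)+C\int_{r_0}^L\frac{u^2}{r^2}\,dr\le CR^{-4}.$$

Thus $\int_{R<|x|<2R}|\nabla u|^2\le C/R$ for all large $R$. Summing dyadically, $\int_{|x|>R}|\nabla u|^2\le C/R$. Now (3) gives $r^2u(r)^2\le CR^{-1/2}$ for $r\ge R$. Therefore

$$\mu(I)\le C|I|R^{-1/2}\qquad\text{for every interval }I\subset[R,2R].\tag{10}$$

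**Step 3: dyadic decomposition.** Call a proper dyadic subinterval $I$ of $[R,2R]$ *good* if $3I$ is stable, and *bad* otherwise. In each generation, the triples of every third interval have disjoint interiors. So each generation contains at most $3k$ bad intervals.

Bisect $[R,2R]$, keep the good halves, and bisect the bad ones. Continue until the length is $d_*\in[R^\alpha,2R^\alpha)$. At most $6k+2$ good intervals are kept in each generation, and at most $3k$ bad intervals remain at the end. By (9) and (10),

$$\mu([R,2R])\le C\sum_{j\ge0}R^2(2^jd_*)^{-2/\gamma}+Cd_*R^{-1/2}\le C\big(R^{2-2\alpha/\gamma}+R^{\alpha-1/2}\big).$$

Both exponents are negative, because $\gamma<\alpha<\frac12$. A dyadic summation completes the proof. ∎

## 4. Proof of Theorem A(2)

Fix $k\ge1$ and a $k$-dimensional subspace $V\subset C_c^\infty(0,1)$. By Lemma 1, we can fix $R$ so that $V_R=\{f_R:f\in V\}$ satisfies

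$$\overline c_k:=\max_{S_M\cap V_R}E<0.$$

Let $(\varphi_j)$ be an orthonormal basis of radial $L^2$. Put

$$Y_k=\{u\in H^1_r:u\perp\varphi_1,\dots,\varphi_{k-1}\text{ in }L^2\},\qquad \underline c_k=\inf_{S_M\cap Y_k}E.$$

Since $V_R\cap Y_k\ne\{0\}$, we have $\underline c_k\le\overline c_k<0$.

Moreover, $\underline c_k\to0$. Indeed, take $w_k\in S_M\cap Y_k$ with $E(w_k)\le\underline c_k+1/k$. This sequence is bounded by (2) and converges weakly to zero, so $\liminf E(w_k)\ge0$.

It therefore suffices to find, for each $k$, a radial solution in $S_M$ with energy in $[\underline c_k,\overline c_k]$.

**Finite dimensions.** Fix $L>2R$. Choose finite-dimensional spaces $V_R\subset X_1\subset X_2\subset\cdots$ whose union is dense in $H^1_{0,r}(B_L)$. The even functional $E$ defines a $C^2$ function on the real projective space

$$\mathbb P=(S_M\cap X_n)/\{\pm1\}.$$

Let $\Phi$ be a smooth Morse function within $\varepsilon$ of $E$ in $C^2(\mathbb P)$. Choose regular values

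$$a\in(\underline c_k-2\varepsilon,\underline c_k-\varepsilon),\qquad b\in(\overline c_k+\varepsilon,\overline c_k+2\varepsilon).$$

We use homology with $\mathbb Z_2$ coefficients. The set $\{\Phi\le b\}$ contains $\mathbb P(V_R)$, so its $H_{k-1}$ maps onto $H_{k-1}(\mathbb P)=\mathbb Z_2$.

The set $\{\Phi\le a\}$ lies in $\mathbb P\setminus\mathbb P(Y_k\cap X_n)$. This complement is empty or deformation retracts onto a projective space of dimension at most $k-2$. So $H_{k-1}(\{\Phi\le a\})$ maps to zero in $H_{k-1}(\mathbb P)$. Consequently,

$$H_{k-1}(\{\Phi\le b\},\{\Phi\le a\})\ne0.$$

By Morse theory [18], $\Phi$ has a critical point of index $k-1$ with value in $(a,b)$.

Letting $\varepsilon\to0$, we obtain a critical point $u_n$ of $E|_{S_M\cap X_n}$ with energy in $[\underline c_k,\overline c_k]$ and constrained index at most $k-1$. Its multiplier is $\omega_n=-E'(u_n)u_n/M$. The constrained Hessian is the restriction of the corresponding form $Q$ to a hyperplane of $X_n$. So $Q$ has index at most $k$ on $X_n$.

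**The limit $n\to\infty$.** By (2), $\|u_n\|_{H^1}+|\omega_n|\le\Lambda$, with $\Lambda$ independent of $n$ and $L$. Along a subsequence, $\omega_n\to\omega_L$ and $u_n\rightharpoonup u_L$, with strong convergence in $L^q$ for $2\le q<6$. Thus $u_L\in S_M$ solves (1) in $B_L$.

Testing the equations with $u_n$ and $u_L$ shows that $\|\nabla u_n\|_2\to\|\nabla u_L\|_2$. The convergence is therefore strong, and $E(u_L)\in[\underline c_k,\overline c_k]$.

The index of $u_L$ is at most $k$. Otherwise, by density, some $X_{n_0}$ would contain a $(k+1)$-dimensional negative subspace for $u_L$. It would also be negative for $u_n$ when $n$ is large.

**The limit $L\to\infty$.** By Proposition 4 and Rellich's theorem, along a sequence $L\to\infty$ we have $u_L\to u$ in $L^2(\mathbb R^3)$, $u_L\rightharpoonup u$ in $H^1$, and $\omega_L\to\omega$. So $u\in S_M$ solves (1) in $\mathbb R^3$. Testing the equations again gives strong $H^1$ convergence. Hence $E(u)\in[\underline c_k,\overline c_k]$. ∎

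## 5. Proofs of Theorem B and Corollary C

Let $14/5\le p<3$, and let $u\neq0$ be a solution as in Theorem B. By Lemma 3, $\omega\ge0$.

We use a truncated form of the Benguria–Lieb multiplier $|x|$ (see [12, 19]). For $R\ge1$, let $w=\min(r,R)$. The function $wu=Ru-(R-r)_+u$ is an admissible test function, also when $u\in\mathcal C$. With $v=\sqrt{4\pi}\,ru$,

$$\int\nabla u\cdot\nabla(wu)=\int_0^\infty v'(wv)'\,dr=\int_0^\infty wv'^2\,dr+\tfrac12v(R)^2.$$

Dropping nonnegative terms and using $(4\pi)^{1-p/2}\le1$, we obtain

$$\int_0^\infty w\Big[v'^2+\Big(\phi_u-\frac Zr\Big)v^2-r^{2-p}|v|^p\Big]dr\le0.\tag{11}$$

**The region $r<R$.** Set

$$m=\int_0^Rv^2,\qquad T=\int_0^Rrv'^2+\frac mR,$$

and take $R$ large enough that $m>0$. Newton's theorem and symmetrization give $\int_0^Rr\phi_uv^2\ge m^2/2$.

Choose $r_1\in[R/2,R]$ with $v(r_1)^2\le2m/R$. For $r\le R$, all points between $r$ and $r_1$ are at least $r/2$. Integrating $(v^2)'$ between them gives

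$$v(r)^2\le\frac{2m}R+2\Big(\frac{2mT}r\Big)^{1/2}\le C\Big(\frac{mT}r\Big)^{1/2}.$$

Put $a=m/T\le R$. Apply this bound to $|v|^p$ on $(0,a)$ and to $|v|^{p-2}$ on $(a,R)$. Since $14-5p\le0$,

$$\begin{aligned}\int_0^Rr^{3-p}|v|^p&\le C(mT)^{p/4}a^{4-5p/4}+C(mT)^{(p-2)/4}a^{(14-5p)/4}m\\&\le Cm^{4-p}T^{(3p-8)/2}\\&\le T+Cm^{1+\beta}.\end{aligned}$$

The last step is Young's inequality. So this region contributes to (11) at least

$$\tfrac12m^2-(Z+R^{-1})m-C_pm^{1+\beta}.$$

**The region $r>R$.** Let $r_j=2^jR$ and $I_j=[r_j,2r_j]$ for $j\ge0$. Put $m_j=\int_{I_j}v^2$ and $t_j=\int_{I_j}v'^2$. On $I_j$,

$$v^2\le \frac{m_j}{r_j}+2\sqrt{m_jt_j},\qquad\phi_u\ge \frac{m_j}{2r_j}.$$

Young's inequality gives

$$\int_{I_j}r^{2-p}|v|^p\le t_j+Cm_j^{1+\gamma}r_j^{-2\gamma}+Cm_j^{p/2}r_j^{-3(p-2)/2}\le t_j+\frac{C(m_j^{1+\gamma}+m_j^{p/2})}{r_j},$$

where we used $p\ge14/5$ again. So $I_j$ contributes to (11) at least $-2^{-j}h(m_j)$, where

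$$h(t)=\big(Zt+Ct^{1+\gamma}+Ct^{p/2}-\tfrac12t^2\big)_+.$$

The function $h$ is bounded and continuous, with $h(0)=0$.

**Conclusion.** We have shown that

$$\tfrac12m^2\le(Z+R^{-1})m+C_pm^{1+\beta}+\sum_{j\ge0}2^{-j}h(m_j).$$

Since $\beta<1$, $m$ stays bounded as $R\to\infty$. Thus $u\in L^2$. Then $\sup_jm_j\to0$, and in the limit $M\le2Z+2C_pM^\beta$. This proves Theorem B. ∎

**Proof of Corollary C.** For $p\ge14/5$, apply Theorem B. For $p<14/5$, a minimizer in $L^2$ would belong to $H^1_r\subset\mathcal C$, and Lemma 2 would lower its energy. ∎

## 6. The torus scaling: proof of Theorem D

Let $2<p<3$ and $\beta=\frac{p-2}{10-3p}\in(0,1)$. For $\ell\ge2$, let $H_\ell$ be the space of complex $H^1$ functions of the form $e^{i\ell\theta}f(s,z)$. Write

$$E=\tfrac12K-U+B+F-P,$$

where

$$K=\int|\nabla u|^2,\quad U=\frac Z2\int\frac{|u|^2}{|x|},\quad B=\frac14D(|u|^2,|u|^2),\quad F=\frac{3\kappa}{10}\int|u|^{10/3},\quad P=\frac1p\int|u|^p.$$

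Let $e_\ell=\inf_{S_M\cap H_\ell}E$, which is finite by (2). Constants below are independent of $\ell$.

**Step 1: estimates on $S_M\cap H_\ell$.** The angular part of the gradient gives $\int|u|^2/s^2\le K/\ell^2$. Hence $\int|u|^2/s\le\sqrt{MK}/\ell$.

For $f=|u|$, we have almost everywhere

$$sf(s,z)^2\le2\int_0^\infty t\,(f|f_s|)(t,z)\,dt,\qquad f(s,z)^2\le2\int_{\mathbb R}(f|f_z|)(s,t)\,dt.$$

Multiplying and integrating in $(s,z)$ gives

$$\int|u|^4\le C\Big(\int|u||\nabla u|\Big)\Big(\int\frac{|u|}s|\nabla u|\Big)\le C\ell^{-1}K^{3/2}.$$

By interpolation,

$$P\le C\ell^{-(p-2)/2}K^{3(p-2)/4},\qquad F\le C\ell^{-2/3}K,\qquad U\le C\ell^{-1}K^{1/2}.\tag{12}$$

A ball of radius $t$ contains at most a fraction $t/s$ of a circle of radius $s$. Together with Hardy's inequality, this gives

$$\nu_x(t):=\int_{|y-x|<t}|u|^2\le\min\{4Kt^2,\ t\sqrt{MK}/\ell,\ M\}.$$

Now $\phi_u(x)=\int_0^\infty\nu_x(t)t^{-2}dt$. Splitting this integral at $\ell^{-1}K^{-1/2}$ and $\ell K^{-1/2}$ yields

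$$B\le CK^{1/2}\ell^{-1}\log\ell.\tag{13}$$

Because $\beta<1$, (12) and (13) have two consequences, uniformly in $u$:

$$\tfrac12K-U-P\le0\quad\Longrightarrow\quad K\le C\ell^{-2\beta},\tag{14}$$

$$K=O(\ell^{-2\beta})\quad\Longrightarrow\quad U+B+F=o(\ell^{-2\beta}).\tag{15}$$

**Step 2: negative energy.** Fix a real $f\in C_c^\infty((0,1)^2)$ with $\int f^2=M$. The *torus scaling*

$$u=\frac{\lambda}{\sqrt{2\pi s}}\,f(\lambda s-\ell,\lambda z)\,e^{i\ell\theta}$$

has mass $M$, and satisfies $K\le C\lambda^2$ and $P\ge c\ell^{-(p-2)/2}\lambda^{3(p-2)/2}$. For $\lambda=\varepsilon\ell^{-\beta}$,

$$\tfrac12K-P\le\big(C\varepsilon^2-c\varepsilon^{3(p-2)/2}\big)\ell^{-2\beta}.$$

Fix $\varepsilon$ small. Then (15) gives $e_\ell\le-c\ell^{-2\beta}$ for large $\ell$.

**Step 3: a binding inequality.** For large $\ell$, all $u\in S_M\cap H_\ell$ and all $t\in[0,1]$,

$$E(\sqrt t\,u)\ge te_\ell+\tfrac{p-2}8\,t(1-t)|e_\ell|.\tag{16}$$

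This is immediate if $t=0$ or $E(\sqrt t\,u)>te_\ell/2$. Otherwise,

$$\tfrac12K-U-P\le\tfrac12K-U+tB+t^{2/3}F-t^{(p-2)/2}P=t^{-1}E(\sqrt t\,u)\le e_\ell/2.$$

By (14), (15) and Step 2, we get $U+B+F=o(|e_\ell|)$ and $P\ge|e_\ell|/3$. Using $1-t^{(p-2)/2}\ge\frac{p-2}2(1-t)$ and $1-t^{2/3}\le1-t$, we find

$$t^{-1}E(\sqrt t\,u)\ge E(u)+(1-t)\big(\tfrac{p-2}2P-B-F\big).$$

This implies (16).

**Step 4: compactness.** Fix a large $\ell$ and a minimizing sequence $u_n$. It is bounded in $H^1$, and as in Step 3, $P(u_n)\ge|e_\ell|/3$ for large $n$.

Lions' lemma [13, Lemma I.1] says that a bounded sequence in $H^1$ whose mass in unit balls tends uniformly to zero converges to zero in $L^p$. So there are unit balls on which $u_n$ has mass bounded below. By axial symmetry of $|u_n|$, these balls stay at bounded distance from the axis.

If $u_n\rightharpoonup0$, then $U(u_n)\to0$, so translating along the axis produces another minimizing sequence. We may therefore assume that $u_n\to u\ne0$ weakly and almost everywhere. Write $\|u\|_2^2=tM$ with $t\in(0,1]$.

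Put $w_n=u_n-u$, so that $\|w_n\|_2^2\to(1-t)M$. The Brezis–Lieb lemma splits the local terms of the energy. For the Coulomb term, use $|u_n|^2-|u|^2-|w_n|^2\to0$ in $L^{6/5}$ and $D(|u|^2,|w_n|^2)\ge0$. We obtain

$$E(u_n)\ge E(u)+E(w_n)+o(1).$$

Applying (16) to $u$ and to $w_n$ gives

$$e_\ell\ge e_\ell+\tfrac{p-2}4\,t(1-t)|e_\ell|.$$

So $t=1$. Hence $u_n\to u$ in $L^2$, and $u$ is a minimizer.

The space $H_\ell$ is the fixed space of an isometric circle action preserving $E$ and the mass, namely rotation combined with a phase change. By symmetric criticality [20], $u$ solves (1). Finally, for large $\ell$,

$$\omega M=-E'(u)u=-2e_\ell+(p-2)P-2B-\tfrac43F>0.\qquad∎$$

## 7. Kohn–Sham atoms with any number of electrons

Let $\mathcal K_N$ be the set of operators $0\le\Gamma\le1$ on $L^2(\mathbb R^3)$ with $\operatorname{Tr}\Gamma\le N$ and $\operatorname{Tr}(-\Delta\Gamma)<\infty$. Let $\rho$ denote the density of $\Gamma$. For $c_x>0$, the extended Kohn–Sham $X\alpha$ energy and its mean-field operator are

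$$\mathcal E(\Gamma)=\operatorname{Tr}(-\Delta\Gamma)-Z\int\frac\rho{|x|}+\frac12D(\rho,\rho)-c_x\int\rho^{4/3},$$

$$H_\Gamma=-\Delta-\frac Z{|x|}+\rho*\frac1{|x|}-\frac43c_x\rho^{1/3}.$$

**Theorem E.** *For all $N>0$ and $Z\ge0$, the energy $\mathcal E$ attains its minimum among the rotation-invariant elements of $\mathcal K_N$. Every such minimizer satisfies $\operatorname{Tr}\Gamma=N$ and*

$$\operatorname{Tr}(H_\Gamma\Gamma)\le\operatorname{Tr}(H_\Gamma\Gamma')\qquad\text{for all }\Gamma'\in\mathcal K_N.\tag{17}$$

Condition (17) is the Kohn–Sham equation together with the Aufbau principle, that the lowest levels are filled first. No symmetry is imposed on $\Gamma'$.

*Proof.* The Hoffmann-Ostenhof inequality $\|\nabla\sqrt\rho\|_2^2\le\operatorname{Tr}(-\Delta\Gamma)$ gives coercivity, as in (2). Along a minimizing subsequence, $(1-\Delta)^{1/2}\Gamma_n(1-\Delta)^{1/2}$ converges weak-$*$ in the trace class. The limit defines an admissible $\Gamma$, and $\sqrt{\rho_n}\rightharpoonup\sqrt\rho$ in $H^1_r$. The kinetic term is lower semicontinuous and the other terms converge. So $\Gamma$ is a minimizer.

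Suppose $\operatorname{Tr}\Gamma<N$, and let $m=\min\{\frac12,N-\operatorname{Tr}\Gamma\}$. The spectral subspace $\mathcal U$ of $\Gamma$ for eigenvalues above $\frac12$ has complex dimension less than $2N$. Fix a real space $V\subset C_c^\infty(0,1)$ of finite dimension greater than $4N$, and use the shell scaling with $p=8/3$.

For each $R$ there is $f\in V$ with $\|f\|_2^2=m$ and $f_R\perp\mathcal U$. Then $\Gamma+|f_R\rangle\langle f_R|$ is rotation-invariant and lies in $\mathcal K_N$. By (5), (6) and superadditivity of $t^{4/3}$, its energy is at most

$$\mathcal E(\Gamma)+CR^{-2\alpha}+CR^{-1}-cR^{-\sigma}<\mathcal E(\Gamma)$$

for large $R$. This contradiction shows that $\operatorname{Tr}\Gamma=N$.

Differentiating $\mathcal E$ along the segment from $\Gamma$ to a rotation-invariant $\Gamma'$ gives (17) for such $\Gamma'$. Since $H_\Gamma$ commutes with rotations, averaging $\Gamma'$ over $SO(3)$ gives the general case. ∎

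## References

1. A. Anantharaman, E. Cancès, *Existence of minimizers for Kohn–Sham models in quantum chemistry*, Ann. Inst. H. Poincaré C 26 (2009).
2. J. Bellazzini, M. Ghimenti, *Symmetry breaking for Schrödinger–Poisson–Slater energy*, arXiv:1601.05626.
3. J. Bellazzini, G. Siciliano, *Scaling properties of functionals and existence of constrained minimizers*, J. Funct. Anal. 261 (2011).
4. I. Catto, J. Dolbeault, O. Sánchez, J. Soler, *Existence of steady states for the Maxwell–Schrödinger–Poisson system*, Math. Models Methods Appl. Sci. 23 (2013).
5. L. Chen, Y. Wu, *A complete resolution of the ionization conjecture in molecular Thomas–Fermi–Dirac–von Weizsäcker theory*, arXiv:2610.09997.
6. T. D'Aprile, J. Wei, *On bound states concentrating on spheres for the Maxwell–Schrödinger equation*, SIAM J. Math. Anal. 37 (2005).
7. A. Farina, *On the classification of solutions of the Lane–Emden equation on unbounded domains of $\mathbb R^N$*, J. Math. Pures Appl. 87 (2007). The cutoff estimate in Step 1 of Proposition 4 adapts the technique used there for local equations.
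8. R. L. Frank, P. T. Nam, H. Van Den Bosch, *The ionization conjecture in Thomas–Fermi–Dirac–von Weizsäcker theory*, Comm. Pure Appl. Math. 71 (2018).
9. L. Jeanjean, T. Luo, *Sharp nonexistence results of prescribed $L^2$-norm solutions for some class of Schrödinger–Poisson and quasi-linear equations*, Z. Angew. Math. Phys. 64 (2013).
10. J.-C. Kang, Y.-Y. Li, C.-L. Tang, *Normalized solutions for Schrödinger–Maxwell equation with Sobolev critical and mass subcritical perturbation*, arXiv:2611.11908.
11. C. Le Bris, *Some results on the Thomas–Fermi–Dirac–von Weizsäcker model*, Differential Integral Equations 6 (1993).
12. E. H. Lieb, *Bound on the maximum negative ionization of atoms and molecules*, Phys. Rev. A 29 (1984).
13. P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 2*, Ann. Inst. H. Poincaré C 1 (1984).
14. P.-L. Lions, *Solutions of Hartree–Fock equations for Coulomb systems*, Comm. Math. Phys. 109 (1987).
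15. S. Liu, K. Perera, *Schrödinger–Poisson–Slater equations with nonlinearity subscaled near zero*, arXiv preprint, July 2025.
16. J. Lu, F. Otto, *Nonexistence of a minimizer for Thomas–Fermi–Dirac–von Weizsäcker model*, Comm. Pure Appl. Math. 67 (2014).
17. C. Mercuri, K. Perera, *Variational methods for scaled functionals with applications to the Schrödinger–Poisson–Slater equation*, arXiv:2411.15887.
18. J. Milnor, *Morse Theory*, Princeton University Press, 1963.
19. P. T. Nam, *The ionization problem in quantum mechanics*, arXiv:2206.15393.
20. R. Palais, *The principle of symmetric criticality*, Comm. Math. Phys. 69 (1979).
21. D. Ruiz, *Semiclassical states for coupled Schrödinger–Maxwell equations: concentration around a sphere*, Math. Models Methods Appl. Sci. 15 (2005).
22. D. Ruiz, *On the Schrödinger–Poisson–Slater system: behavior of minimizers, radial and nonradial cases*, Arch. Ration. Mech. Anal. 198 (2010).
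23. O. Sánchez, J. Soler, *Long-time dynamics of the Schrödinger–Poisson–Slater system*, J. Stat. Phys. 114 (2004).
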